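\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Lie}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\rr}{\mathbb R}
\newcommand{\sP}{\mathsf P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\w}{\wedge}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\alt}{alt}

\title[Conformal structures associated to generic 2-distributions]
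{Conformal Structures Associated to Generic Rank 2 Distributions on
5-Manifolds -- An Elementary Proof of the Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hammerl and Sagerschnig characterized Nurowski's conformal structures by the
existence of a generic, locally decomposable, normal conformal Killing
$2$-form. We derive this theorem from three structure equations for a coframe,
using only $d^2=0$ and the symmetries of the Riemann tensor. No Lie algebra
cohomology or BGG theory is needed beyond the construction of the Cartan
connection by which the conformal structure is defined. The proof shows that
normality is automatic and that a first order genericity condition suffices.
It also gives a short proof of the decomposition of conformal Killing fields.
\end{abstract}

\keywords{Generic distributions; conformal geometry; conformal Killing forms;
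almost Einstein scales}
\subjclass[2020]{53C18, 58A30, 58A15}
\maketitle

\section{Introduction and statement of results}

We begin by stating the two theorems, and then compare our argument with the
known ones.

\subsection{Generic distributions and the characterization}

Throughout, $M$ is a connected orientable $5$-manifold; for the non-orientable
case see Remark~\ref{rem-or}. A rank $2$ subbundle $\D\subset TM$ is
\emph{generic} if $\E:=[\D,\D]$ has rank $3$ and $[\D,\E]=TM$. Building on
work of Cartan \cite{cartan}, Nurowski \cite{nurowski} attached to such a
distribution a conformal structure $[g]_\D$ of signature $(2,3)$. Its
definition is recalled in Section~\ref{sec-g2}.

Let $g$ be a metric with Levi-Civita connection $D$ and Schouten tensor $\sP$.
Write $\tr_{i,j}$ for the trace over two slots, $\alt$ for alternation, and
$\Delta=-\tr_{1,2}DD$. For a $2$-form $\phi$ put
\begin{equation}\label{murho}
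\begin{split}
4\mu&=\tr_{1,2}D\phi,\\
30\rho&=2\Delta\phi+4\alt\tr_{1,3}DD\phi+3\alt\tr_{2,3}DD\phi
 +24\alt\tr_{1,3}\sP\otimes\phi-6\tr_{1,2}\sP\otimes\phi .
\end{split}
\end{equation}
Up to the factors $4$ and $30$, these are the forms $\mu$, $\rho$ of
\cite[Theorem~A]{hs}. That theorem is the equivalence of (i) and (ii) below.

\begin{thma}
For a conformal structure $[g]$ of signature $(2,3)$ on $M$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $[g]=[g]_\D$ for a generic distribution $\D$.
\item[(ii)] There is a locally decomposable normal conformal Killing $2$-form
$\phi$ with $\phi\w\mu\w\rho\ne0$.
\item[(iii)] There is a locally decomposable conformal Killing $2$-form $\phi$
with $\phi\w\mu\ne0$.
\end{enumerate}
If $\phi$ satisfies {\rm(iii)} at one point for one metric in $[g]$, then it
satisfies {\rm(ii)} at all points for all metrics in $[g]$, and {\rm(i)} holds
with $\D=(\ker\phi)^\perp$.
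\end{thma}

\subsection{Decomposition of conformal Killing fields}

For $\phi$ as in Theorem~A, $g(\mu,\mu)$ turns out to be a negative constant
independent of $g\in[g]$. We call $\phi$ \emph{normalized} if this constant
is $-1$. Let $\mathbf{sym}(\D)$, $\mathbf{cKf}([g])$ and $\mathbf{aEs}([g])$
be the spaces of infinitesimal symmetries of $\D$, of conformal Killing fields
and of almost Einstein scales. We also reprove \cite[Theorem~B]{hs}.

\begin{thmb}
Let $\phi$ be as in Theorem~A and normalized, and let $\D=(\ker\phi)^\perp$.
Then
\[
\mathbf{cKf}([g])=\mathbf{sym}(\D)\oplus\mathbf{aEs}([g]).
\]
The projection onto the second summand and the inclusion of that summand are
\[
\mathrm{pr}(\xi)=\tfrac16\big(\phi^{pq}D_p\xi_q-\tfrac12\xi^qD^p\phi_{pq}\big),
\qquad
\iota(\sigma)_a=\phi_{ap}D^p\sigma+\tfrac14\sigma D^p\phi_{pa}.
\]
\end{thmb}

The relative signs here differ from the first printing of \cite{hs}; the
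journal records a later correction of misprints in that theorem. Compare
also \cite{sw}.

\subsection{Relation to earlier work}

The hard step in \cite{hs} is to show that the normal Cartan connection of
$\D$ extends to the normal conformal one. It rests on Kostant's theorem
\cite{kostant} and on a theorem of \v Cap \cite{cap} from the BGG theory. The
converse uses BGG splitting operators, the orbit classification of $3$-forms
in dimension seven, and holonomy reduction. The spinorial treatment \cite{hs2}
(see also \cite{baraglia}) simplifies the algebra but still passes through the
Fefferman-type construction. Alternatively, conformal normality can be read
off once the full curvature of the Cartan connection has been computed
\cite{nurowski,gw}; see also \cite{the}.

Our proof uses none of these tools, and it never computes that curvature. It
rests on one observation: condition (iii) is equivalent to the three equations
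\eqref{S1}--\eqref{S3} for a coframe on $M$. These have a unique solution for
each choice of frame of the annihilator of $\E$, and a short Ricci argument
shows that they force $\phi$ to be normal. The group $G_2$ enters Theorem~A
only in Proposition~\ref{prop-id}, where we match our metric with the
definition of $[g]_\D$ used in \cite{hs}.

Several ingredients are not new. Up to constant factors,
\eqref{S1}--\eqref{S3} are Cartan's first five structure equations
\cite[\S31]{cartan}, \cite[(50)]{nurowski} with a scale fixed, and we solve
them by his method of absorbing torsion. The idea of fixing a scale to obtain
a metric is due to \v Cap and Sagerschnig \cite{cs}. The Ricci argument is
modelled on the one for parallel null spinors (cf.\ \cite{bryant}). Automatic
normality parallels the prolongation of the twistor equation \cite{bfgk}, and
(iii) is a tensorial counterpart of the twistor spinor condition of
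\cite{hs2}. The comparison of Cartan connections up to homogeneity three and
the two contractions behind Theorem~B are ideas of \cite{hs}.

\section{Preliminaries on conformal structures and $G_2$}

This section collects the definitions and the standard facts that we use.
Vectors and $1$-forms are identified by the metric, and $W$ is the Weyl tensor.

\subsection{Tractors and conformal Killing 2-forms}\label{sec-tr}

A metric $g$ splits the standard tractor bundle \cite{beg} as
$\T=\rr Y\oplus TM\oplus\rr X$. The tractor metric $h$ restricts to $g$ on
$TM$, while $X,Y$ are null and orthogonal to $TM$, with $h(X,Y)=1$. The
tractor connection is
\[
\nabla_vX=v,\qquad \nabla_vw=D_vw-g(v,w)Y-\sP(v,w)X,\qquad \nabla_vY=\sP v .
\]
The data $(\T,h,\nabla,\rr_+X)$ depend only on $[g]$. The curvature of
$\nabla$ annihilates $X$ and acts on $X^\perp/\rr X$ by $W$. The map
$s\mapsto\sigma=h(s,X)$ is a bijection from parallel tractors onto almost
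Einstein scales, and the $TM$-component of $s$ is $D\sigma$.

A $2$-form $\phi$ is \emph{conformal Killing} if
\begin{equation}\label{N1}
D_v\phi=i_v\zeta+v\w\mu
\end{equation}
for some $3$-form $\zeta$ and $1$-form $\mu$; then $4\mu=\tr_{1,2}D\phi$. This
condition is invariant under
\begin{equation}\label{rescale}
\hat g=e^{2f}g,\qquad \hat\phi=e^{3f}\phi,\qquad
\hat\mu=e^{f}(\mu+i_{Df}\phi),
\end{equation}
and conformal Killing forms of $[g]$ are understood with this weight. The form
$\phi$ is \emph{normal} \cite{leitner} if it is the first component of a
parallel tractor $3$-form
\[
\Phi=Y\w\phi+\zeta+X\w Y\w\mu+X\w\rho .
\]
Written out, $\nabla\Phi=0$ consists of \eqref{N1} and
\begin{equation}\label{N2}
D_v\mu=i_v\rho-i_{\sP v}\phi,\qquad
D_v\zeta=-v\w\rho-\sP v\w\phi,\qquad
D_v\rho=i_{\sP v}\zeta-\sP v\w\mu .
\end{equation}
This $\rho$ is the one in \eqref{murho}. Indeed, with $J=\tr\sP$ and
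$N=\alt\tr_{1,3}\sP\otimes\phi$, taking traces in \eqref{N1} and \eqref{N2}
gives
\[
\Delta\phi=\rho+J\phi,\qquad \alt\tr_{1,3}DD\phi=4\rho+J\phi-3N,\qquad
\alt\tr_{2,3}DD\phi=4\rho-4N .
\]

\subsection{The definition of the associated conformal structure}\label{sec-g2}

Give $\rr^7$ the symmetric form $h$ whose nonzero values on the standard basis
are $h(e_1,e_7)=h(e_2,e_5)=h(e_3,e_6)=1$ and $h(e_4,e_4)=-1$. As in \cite{hs},
$G_2\subset \mathrm{SO}(h)$ is the stabilizer of
\[
\Phi_0=e_4\w(e_7\w e_1+e_2\w e_5+e_3\w e_6)
-\sqrt2\,(e_7\w e_2\w e_3+e_1\w e_5\w e_6),
\]
and $P\subset G_2$ is the stabilizer of the ray $\rr_+e_1$. The Lie algebra of
$G_2$ is filtered as $\g=\g^{-3}\supset\dots\supset\g^3$, with $\g^0=\p$, and
an element of $\p$ acting trivially on $\g/\p$ lies in $\g^1$. The map
$A\mapsto Ae_1$ identifies $\g/\p$ with $e_1^\perp/\rr e_1$, and $\g^{-1}/\p$
with the span of $e_2,e_3$.

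A Cartan geometry $(\G,\varpi)$ of type $(G_2,P)$ yields an isomorphism
$\G\times_P\g/\p\cong TM$. Through it, $\g^{-1}/\p$ induces a distribution and
$h$ induces a conformal structure. The curvature $\kappa$ has
\emph{homogeneity} $\ge\ell$ if $\kappa(\g^i,\g^j)\subset\g^{i+j+\ell}$ for all
$i,j<0$. The geometry is \emph{regular} if this holds for $\ell=1$, and
\emph{normal} if $\kappa$ is annihilated by the Kostant codifferential. We need
only the theorem by which normal connections are constructed.

\begin{theorem}[{\cite[Theorems 3.1.13, 3.1.14 and \S4.3.2]{csl}}]\label{thm-ct}
\mbox{}
\begin{enumerate}
\item[1.] An oriented generic distribution $\D$ is induced by a regular normal
Cartan geometry of type $(G_2,P)$, unique up to isomorphism.
\item[2.] If the curvature of $(\G,\varpi)$ has homogeneity $\ge\ell\ge1$, then
$\G$ carries a regular normal Cartan connection $\varpi_N$ such that
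$\varpi_N-\varpi$, viewed as a function with values in
$\mathrm{Hom}(\g/\p,\g)$, maps $\g^i/\p$ into $\g^{i+\ell}$ for all $i<0$.
\end{enumerate}
\end{theorem}

By definition, $[g]_\D$ is the conformal structure induced by the geometry in
part~1.

\section{Generic rank two distributions and adapted coframes}

The aim of this section is to attach a canonical coframe to each frame of the
annihilator of $\E$.

\subsection{Some algebra}

For $\rr^2$-valued forms put $\br{y,z}=y^1\w z^2-y^2\w z^1$. We write local
coframes as $(\al,\theta,\be)$, with $\al$ and $\be$ taking values in $\rr^2$,
and set
\[
\phi=\al^1\w\al^2,\qquad \psi=\br{\al,\be},\qquad \chi=\be^1\w\be^2 .
\]
Congruences mod $\al$ refer to the algebraic ideal generated by $\al^1,\al^2$.
A form lies in this ideal if and only if its product with $\phi$ vanishes. For
an $\rr^2$-valued form $y$ of degree $k\in\{0,1\}$ and a matrix $\Gamma$ of
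$1$-forms, expansion gives
\begin{equation}\label{alg}
\begin{gathered}
\br{\al,y}\w\psi=(-1)^k\phi\w\br{y,\be},\qquad
\br{\al,y}\w\chi=(-1)^k\psi\w\br{y,\be},\\
\br{\al,\Gamma\w\al}=-\tr\Gamma\w\phi .
\end{gathered}
\end{equation}
If $\om$ is a trace-free matrix of $1$-forms, then $d^\om=d+\om\w$ satisfies
the Leibniz rule for $\br{\,,\,}$.

\begin{definition}
A coframe $(\al,\theta,\be)$ is \emph{adapted} if there are $1$-forms $\om$,
$\pi$, $\nu$ with values in $\mathfrak{sl}(2,\rr)$, $\rr^2$, $\rr$ such that
\begin{align}
d^\om\al&=3\theta\w\be,\label{S1}\\
d\theta&=-4\chi-\br{\al,\pi},\label{S2}\\
d^\om\be&=\pi\w\theta+\nu\w\al.\label{S3}
\end{align}
\end{definition}

For an adapted coframe, $\D=\ker(\al,\theta)$ is generic with $\E=\ker\al$, by
\eqref{S1} and \eqref{S2}.

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop-ex}
Let $\D$ be generic. Every local frame $\al$ of the annihilator of $\E$ extends
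to exactly one adapted coframe $(\al,\theta,\be)$, and $\D=\ker(\al,\theta)$.
\end{proposition}

\begin{proof}
Choose $\theta$ with $\D=\ker(\al,\theta)$. By genericity,
$d\al\equiv3\theta\w\be$ mod $\al$ for some $\be$ completing the coframe, and
$d\theta\equiv-4f\chi$ mod $\al,\theta$ with $f\ne0$. Passing to
$(t\theta,t^{-1}\be)$ multiplies $f$ by $t^3$, so we can arrange
\[
d\al\equiv3\theta\w\be \mod\al,\qquad d\theta\equiv-4\chi \mod\al,\theta .
\]
Every adapted coframe satisfies these congruences. They determine $\theta$ mod
$\al$ and $\be$ mod $\al,\theta$. The remaining freedom therefore consists of
the successive changes
\[
\text{(a) }\ \theta\mapsto\theta+\br{\al,y},\ \be\mapsto\be+f\al;\qquad
\text{(b) }\ \be\mapsto\be+y\theta;\qquad
\text{(c) }\ \be\mapsto\be+S\al,\ \tr S=0 .
\]
We show that \eqref{S1}, \eqref{S2}, \eqref{S3} fix these in turn.

\smallskip
1.\ We have $d\al+\om\w\al=3\theta\w\be$ for some matrix $\om$, and hence
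$d\phi=3\theta\w\psi-\tr\om\w\phi$. If $\tr\om\w\phi=0$, say
$\tr\om=l_j\al^j$, then subtracting $\frac13(\delta^i_j\tr\om+l_j\al^i)$ from
$\om^i_j$ makes $\om$ trace-free without changing $\om\w\al$. So \eqref{S1} is
equivalent to $d\phi=3\theta\w\psi$. Change (a) adds
$\phi\w(\br{y,\be}+2f\theta)$ to $\theta\w\psi$, while (b) and (c) leave it
unchanged. Thus exactly one change (a) achieves \eqref{S1}.

\smallskip
2.\ Equation \eqref{S2} says that $d\theta\equiv-4\chi$ mod $\al$. Change (b)
adds $\theta\w\br{y,\be}$ to $\chi$, while (c) does not affect $\chi$ mod
$\al$. Thus exactly one change (b) achieves \eqref{S2}.

\smallskip
3.\ Put $\tau=d^\om\be-\pi\w\theta$. Since \eqref{S1} and \eqref{S2} determine
$\om$ and $\pi$ mod $\al$, the class of $\tau$ mod $\al$ depends only on the
coframe. The Leibniz rule and \eqref{S2} give
\begin{equation}\label{dpsi}
d\psi=10\,\theta\w\chi+\theta\w d\theta-\br{\al,\tau},\qquad
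d\chi=-\theta\w\br{\pi,\be}+\br{\tau,\be}.
\end{equation}
By \eqref{alg}, the identity $d(\theta\w\psi)=\frac13d^2\phi=0$ becomes
\begin{equation}\label{I}
\phi\w\br{\pi,\be}+\theta\w\br{\al,\tau}=0 .
\end{equation}
In particular $\theta\w\br{\pi,\be}\equiv0$ mod $\al$. Applying $d^\om$ to
\eqref{S1} gives $\theta\w\tau\equiv0$, so $\tau\equiv\theta\w T\be$ mod $\al$
for a matrix function $T$. Applying $d$ to \eqref{S2} gives
\[
0\equiv4\,d\chi+3\theta\w\br{\be,\pi}\equiv4\br{\tau,\be}
\equiv4(\tr T)\,\theta\w\chi \mod\al,
\]
so $\tr T=0$. Under (c) we may replace $\om$ by $\om+3S\theta$. Then, mod
$\al$, the form $\pi$ changes by $4S\be$ and $d^\om\be$ by $6\theta\w S\be$, so
$T$ becomes $T+10S$. Thus exactly one change (c) achieves $T=0$. As \eqref{S3}
requires $T=0$, uniqueness is proved.

\smallskip
4.\ It remains to show that this coframe satisfies \eqref{S3}. Since
$\tau\equiv0$ mod $\al$, we can write $\tau=\nu\w\al+\Gamma\w\al$ with
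$\tr\Gamma=0$. The $\al$-terms of $\Gamma$ contribute multiples of $\phi$ and
can be absorbed into $\nu$. A term $S\theta$ of $\Gamma$ is absorbed by
$\pi\mapsto\pi-S\al$, which preserves \eqref{S2}. So we may assume
$\Gamma^i_j=\Gamma^i_{jk}\be^k$ with $\Gamma^i_{ik}=0$. Then
\[
\br{\al,\tau}=-2\nu\w\phi,\qquad \br{\tau,\be}=\nu\w\psi+\epsilon,\qquad
\epsilon:=-\Gamma^k_{jk}\,\al^j\w\chi,
\]
and \eqref{I} reads
\begin{equation}\label{Xi}
\Xi:=\br{\pi,\be}+2\nu\w\theta\equiv0\mod\al .
\end{equation}
Now differentiate the first equation of \eqref{dpsi} and compute modulo
multiples of $\phi$. By \eqref{S2} and \eqref{alg} we have
$10\,d\theta\w\chi+d\theta\w d\theta\equiv-2\br{\al,\pi}\w\chi
=2\psi\w\br{\pi,\be}$, so
\[
0\equiv2\psi\w\br{\pi,\be}-10\,\theta\w(\nu\w\psi+\epsilon)-6\nu\w\theta\w\psi
=2\psi\w\Xi-10\,\theta\w\epsilon .
\]
By \eqref{Xi}, $\psi\w\Xi$ is a multiple of $\phi$. Hence $\Gamma^k_{jk}=0$. In
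dimension two, the vanishing of both traces means that
$\Gamma^i_{jk}=\Gamma^i_{kj}$. Adding $\Gamma^i_{jk}\al^j$ to $\om^i_k$
therefore keeps $\om$ trace-free, preserves \eqref{S1}, and removes
$\Gamma\w\al$ from $\tau$. This is \eqref{S3}.
\end{proof}

\section{Conformal Killing 2-forms and characterization}

In this section we show that an adapted coframe is the same thing as a form
satisfying (iii), that this form is normal, and that the metric belongs to
$[g]_\D$. Theorem~A then follows.

\subsection{The metric of a coframe}

To any coframe we associate the metric of signature $(2,3)$
\begin{equation}\label{metric}
g=2\al^1\be^2-2\al^2\be^1-\theta^2 .
\end{equation}
A vector $v$ then corresponds to the $1$-form
$\br{\al(v),\be}+\br{\al,\be(v)}-\theta(v)\theta$. Viewed as vectors, $\al^1$
and $\al^2$ span the null plane $\ker(\al,\theta)=(\ker\al)^\perp$. The
connections preserving $g$ are exactly those of the form
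\begin{equation}\label{conn}
\begin{split}
D_v\al&=-\om(v)\al+\lambda(v)\al+p(v)\theta+q(v)\be,\\
D_v\theta&=\br{p(v),\be}+\br{\al,\pi(v)},\\
D_v\be&=-\om(v)\be-\lambda(v)\be+\pi(v)\theta+\nu(v)\al,
\end{split}
\end{equation}
where $\om$ is trace-free, $p,\pi$ are $\rr^2$-valued and $\lambda,q,\nu$ are
scalar $1$-forms. We record that
\begin{align}
D_v\phi&=2\lambda(v)\phi+q(v)\psi-\theta\w\br{\al,p(v)},\label{Dphi}\\
i_v(\theta\w\psi)-v\w\theta&=\theta(v)\psi+2\theta\w\br{\al,\be(v)}.
\label{model}
\end{align}
Suppose that, for some function $c$,
\begin{equation}\label{lpq}
\lambda=0,\qquad q=c\theta,\qquad p=-2c\be .
\end{equation}
Alternating \eqref{conn}, we see that the connection is then torsion-free if
and only if
\begin{equation}\label{Sc}
d^\om\al=3c\,\theta\w\be,\qquad d\theta=-4c\chi-\br{\al,\pi},\qquad
d^\om\be=\pi\w\theta+\nu\w\al .
\end{equation}
In particular, the Levi-Civita connection of an adapted coframe is given by
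\eqref{conn} and \eqref{lpq} with $c=1$.

\subsection{From a conformal Killing form to an adapted coframe}

\begin{proposition}\label{prop-ck}
Let $g$ have signature $(2,3)$, and let $\phi$ be a locally decomposable
conformal Killing $2$-form with $\phi\w\mu$ nowhere zero. Then
$g(\mu,\mu)=-c^2$ with $c>0$ locally constant, and $c$ is unchanged by
\eqref{rescale}. If $c=1$, then locally $\phi=\al^1\w\al^2$ and $g$ is given by
\eqref{metric} for an adapted coframe.
\end{proposition}

\begin{proof}
The kernel $\E$ of $\phi$ has rank $3$, and $\mu|_\E\ne0$. Differentiating
$\phi\w\phi=0$ gives $\phi\w D_v\phi=0$, that is,
\begin{equation}\label{onE}
(i_v\zeta+v\w\mu)|_\E=0\qquad\text{for all }v\in TM .
\end{equation}
Take $v\in\E$ and insert $v$ once more to get $g(v,v)\mu=\mu(v)v$ on $\E$.
Hence $g|_\E$ is a multiple of $\mu^2$. Its radical $\E\cap\E^\perp$ thus
contains the plane $\ker\mu|_\E$, so $\D:=\E^\perp$ equals this plane and is
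null. The vector $\mu$ lies in $\D^\perp=\E$ but not in $\D$, and $\E/\D$ is
negative definite. So $g(\mu,\mu)=-c^2$ for a function $c>0$. Since
$i_{Df}\phi\in\D$, the rescaling \eqref{rescale} preserves $c$.

Write $\phi=\al^1\w\al^2$ and $\mu=-c\theta$, and choose $\be$ so that
\eqref{metric} holds. By \eqref{model} and \eqref{onE},
$i_v(\zeta-c\,\theta\w\psi)$ vanishes on $\E$ for all $v$. Therefore
$\zeta=c\,\theta\w\psi+\phi\w\gamma$ for a $1$-form $\gamma$, and \eqref{N1}
becomes
\[
D_v\phi=c\,\theta(v)\psi+2c\,\theta\w\br{\al,\be(v)}+\gamma(v)\phi
+i_v\phi\w\gamma .
\]
By \eqref{Dphi}, the terms $\al^i\w\be^j$ in $D_v\phi$ add up to a multiple of
$\psi$. Choosing $v$ with $i_v\phi=\al^1$, we see that $\gamma$ has no
$\be$-terms. So $\phi\w\gamma$ is a multiple of $\theta\w\phi$, and we remove
it by a change $\be\mapsto\be+f\al$, which preserves \eqref{metric}. Comparison
with \eqref{Dphi} now gives \eqref{lpq}, and hence \eqref{Sc}.

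In particular $\D$ is generic. Applying $d^\om$ to the first equation of
\eqref{Sc} gives $dc\w\theta\w\be\equiv0$ mod $\al$, so $dc|_\D=0$. Since $\D$
generates $TM$ under brackets, $dc=0$. For $c=1$, the equations \eqref{Sc} say
that the coframe is adapted.
\end{proof}

\subsection{Normality}

\begin{proposition}\label{prop-normal}
For an adapted coframe, $\phi$ is a normal conformal Killing form of the metric
\eqref{metric}, with
\[
\mu=-\theta,\qquad \zeta=\theta\w\psi,\qquad \rho=2\chi .
\]
Moreover, $W(x,e)=0$ for all $x\in\D$ and $e\in\E$.
\end{proposition}

\begin{proof}
Equation \eqref{N1} follows from \eqref{Dphi}--\eqref{lpq} with $c=1$. Define a
bilinear form $\Pi$ on $TM\times\E$ by
\[
\Pi(v,\cdot)=-\br{\pi(v),\be}-2\nu(v)\theta .
\]
By \eqref{Xi} it is symmetric on $\E\times\E$, so it extends to a symmetric
form on $TM$. Let $\Pi$ be any such extension. Then $\al(\Pi v)=-\pi(v)$ and
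$\theta(\Pi v)=2\nu(v)$, and \eqref{conn} and \eqref{alg} give
\begin{align*}
D_v\mu&=2\br{\be(v),\be}-\br{\al,\pi(v)}
 &&=i_v\rho-i_{\Pi v}\phi,\\
D_v\zeta&=-2\big(\br{\al,\be(v)}-\theta(v)\theta\big)\w\chi
 +\big(\br{\pi(v),\be}+2\nu(v)\theta\big)\w\phi
 &&=-v\w\rho-\Pi v\w\phi,\\
D_v\rho&=2\nu(v)\psi+2\theta\w\br{\pi(v),\be}
 &&=i_{\Pi v}\zeta-\Pi v\w\mu .
\end{align*}
These are the equations \eqref{N2} with $\Pi$ in place of $\sP$. It remains to
show that $\sP$ is one of the possible extensions, i.e., that $Q:=\sP-\Pi$
vanishes on $TM\times\E$.

For a symmetric form $B$, consider the algebraic curvature tensor
\[
R^B(u,v)w=g(v,w)Bu-g(u,w)Bv+B(v,w)u-B(u,w)v .
\]
Its Ricci contraction is $3B+(\tr B)g$, and the Riemann tensor is
$R=W+R^{\sP}$. Differentiate \eqref{N1}, substitute the formulas for $D\zeta$
and $D\mu$, and alternate. The terms containing $\rho$ cancel, leaving
\[
R(u,v)\phi=\Pi u\w i_v\phi-\Pi v\w i_u\phi+u\w i_{\Pi v}\phi-v\w i_{\Pi u}\phi
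=R^\Pi(u,v)\phi .
\]
So the algebraic curvature tensor $F=R-R^\Pi=W+R^Q$ annihilates $\phi$, which
spans $\Lambda^2\D$. Each $F(u,v)$ thus preserves $\D$ and is trace-free on it.
It also preserves $\E=\D^\perp$ and is skew on the line $\E/\D$, so it maps
$\E$ into $\D$.

Let $x\in\D$ and $e\in\E$. Then $g(F(u,v)x,e)=0$, so $F(x,e)=0$ by pair
symmetry. The first Bianchi identity now gives $F(x,v)e=F(e,v)x$. As
$u\mapsto F(u,v)e$ has values in $\D$, its trace can be computed on $\D$:
\[
3Q(v,e)+(\tr Q)\,g(v,e)=\tr\big(u\mapsto F(u,v)e\big)
=\tr\big(F(e,v)|_\D\big)=0 .
\]
Hence $3Q+(\tr Q)g$ is a quadratic form in $\al^1,\al^2$, and so is trace-free.
This gives $8\tr Q=0$, and then $Q(v,e)=0$. We may therefore take $\Pi=\sP$.
With this choice $F=W$, which proves the last claim.
\end{proof}

\subsection{Identification of the conformal structure}

\begin{proposition}\label{prop-id}
Suppose that $g$ and $\phi$ are defined on $M$ and are locally given by adapted
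coframes. Then $[g]=[g]_\D$ for $\D=(\ker\phi)^\perp$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-normal}, the tractor $3$-form
\begin{equation}\label{Phi}
\Phi=\theta\w(Y\w X+\psi)+Y\w\phi+2X\w\chi
\end{equation}
is parallel. Let $\G$ be the set of isometries from $\rr^7$ to fibres of $\T$
that send $\Phi_0$ to $\Phi$ and $e_1$ into $\rr_+X$. It has the local sections
\[
(e_1,\dots,e_7)\mapsto
\big(X,\,-\tfrac1{\sqrt2}\al^1,\,\al^2,\,\theta,\,-\sqrt2\be^2,\,-\be^1,\,Y\big),
\]
so it is a principal $P$-bundle. The connection form of $\nabla$ restricts to a
form $\varpi$ on $\G$, with values in $\g$ because $\Phi$ is parallel. Since
$\nabla_vX=v$, the form $\varpi$ is a Cartan connection, and it induces $\D$
and $[g]$.

Its curvature $\kappa$ is the tractor curvature. So $\kappa$ has values in
$\p$, and $\kappa(\g^{-1},\g^{-1})\subset\g^1$ because $W(\D,\D)=0$. Thus
$\kappa$ has homogeneity $\ge3$. By Theorem~\ref{thm-ct}, there is a regular
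normal $\varpi_N$ such that $\varpi_N-\varpi$ has values in $\p$. The two
connections give the same isomorphism $\G\times_P\g/\p\cong TM$, so $\varpi_N$
also induces $\D$ and $[g]$. This means that $[g]=[g]_\D$. (Replacing $\phi$ by
$-\phi$ treats the other orientation of $\D$.)
\end{proof}

\subsection{Proof of the characterization}

\begin{corollary}\label{cor}
Let $\D$ be generic and let $\phi$ be a $2$-form with kernel $\E$. There is
exactly one metric $g_\phi$ of signature $(2,3)$ for which $\phi$ is conformal
Killing with $\phi\w\mu\ne0$ and $g_\phi(\mu,\mu)=-1$. It satisfies
$[g_\phi]=[g]_\D$ and $g_{e^{3f}\phi}=e^{2f}g_\phi$.
\end{corollary}

\begin{proof}
Locally write $\phi=\al^1\w\al^2$, and extend $\al$ to an adapted coframe by
Proposition~\ref{prop-ex}. For an $\mathrm{SL}(2,\rr)$-valued function $A$, the
coframe $(A\al,\theta,A\be)$ is again adapted and has the same metric. By
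uniqueness, the local metrics depend only on $\phi$, and so they patch
together. The remaining claims follow from
Propositions~\ref{prop-ck}--\ref{prop-id}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (i). The Lie bracket gives $\Lambda^2(TM/\E)\cong(\Lambda^2\D)^3$ and
$\Lambda^5TM\cong(\Lambda^2\D)^5$. As $M$ is orientable, there is a global
$2$-form with kernel $\E$, and Corollary~\ref{cor} gives (iii). Clearly (ii)
also implies (iii).

Now let $\phi$ satisfy (iii) at some point. By \eqref{rescale}, this holds for
every $g\in[g]$; fix any such $g$. Let $U$ be a connected component of the open
set where $\phi\w\mu\ne0$. By Proposition~\ref{prop-ck}, after dividing $\phi$
by a constant, $g$ and $\phi$ are locally given on $U$ by adapted coframes. By
Proposition~\ref{prop-normal}, $\phi$ is normal on $U$, and
\[
\phi\w\mu\w\rho=-2\,\phi\w\theta\w\chi=\pm2\,\mathrm{vol}_g .
\]
The left side is defined on all of $M$ by \eqref{murho}, and by continuity it
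is nonzero on the closure of $U$. So $U$ is closed, and $U=M$. This proves
(ii), and Proposition~\ref{prop-id} gives (i).
\end{proof}

\begin{remark}\label{rem-or}
The conditions on $\phi$ are local and invariant under $\phi\mapsto-\phi$. So
Theorem~A holds for non-orientable $M$ too, with $\phi$ twisted by the
orientation bundle.
\end{remark}

\section{Decomposition of conformal Killing fields}

In this section we deduce Theorem~B by Lie differentiating the parallel
tractor \eqref{Phi}.

\subsection{Two contractions}

For $s\in\T$ and $A\in\so(\T)$, define $A_s\in\so(\T)$ and $C(A)\in\T$ by
\[
h(A_st,t')=\Phi(s,t,t'),\qquad h(C(A),t)=\sum\nolimits_I\Phi(t,t^I,At_I),
\]
where $(t_I)$, $(t^I)$ are dual bases. Both bundle maps are parallel. We use
the classical decomposition $\so(h)=\g\oplus\rr^7$ into absolutely irreducible
$G_2$-modules. By Schur's lemma, $C$ vanishes on the annihilator of $\Phi$, and
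$C(A_s)$ is a constant multiple of $s$. Taking $s=t=\theta$ in \eqref{Phi}
gives $C(A_s)=6s$. Hence
\begin{equation}\label{act}
A\cdot\Phi=A_s\cdot\Phi\quad\text{for }s=\tfrac16C(A),\qquad
\text{and }s\mapsto A_s\cdot\Phi\text{ is injective.}
\end{equation}
Let $\xi$ be the $TM$-component of $AX$, and put $a(u,v)=h(Au,v)$ for
$u,v\in TM$. Since $i_X\Phi=\phi-X\w\mu$, we have
\begin{equation}\label{CA}
h(C(A),X)=\phi^{pq}a_{pq}-2\mu(\xi).
\end{equation}

\subsection{Proof of the decomposition}

\begin{proof}[Proof of Theorem B]
Let $\xi$ be a conformal Killing field. Its local flow acts on $\T$ and
preserves $h$, $\nabla$ and $\rr X$. So $A=\nabla_\xi-\Lie_\xi$ is a section of
$\so(\T)$, and $A\cdot\Phi=-\Lie_\xi\Phi$ is parallel. By \eqref{act},
$s=\frac16C(A)$ is parallel too. We have $AX\equiv\xi$ mod $X$. Also,
$a(u,v)$ equals $g(D_u\xi,v)$ up to a multiple of $g(u,v)$, because
$D_\xi u-[\xi,u]=D_u\xi$. So \eqref{CA} gives $h(s,X)=\mathrm{pr}(\xi)$, which
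is therefore an almost Einstein scale. It vanishes if and only if $s=0$, that
is, if and only if $\Lie_\xi\Phi=0$.

If $\Lie_\xi\Phi=0$, the flow of $\xi$ preserves $\phi$ with its weight, and
hence preserves $\D$. Conversely, let $\varphi$ be the local flow of a symmetry
of $\D$. Then $\varphi^*\phi=e^{3f}\phi$ for some $f$, and Corollary~\ref{cor}
gives $\varphi^*g=g_{\varphi^*\phi}=e^{2f}g$. So $\varphi$ is conformal and
preserves $\phi$ with its weight, and hence preserves $\Phi$. Thus
$\ker\mathrm{pr}=\mathbf{sym}(\D)$.

Finally, let $\sigma=h(s,X)$ with $s$ parallel, and let $\eta$ be the
$TM$-component of $A_sX$. Then
\[
g(\eta,v)=\Phi(s,X,v)=-\phi(D\sigma,v)+\sigma\mu(v),
\]
so $\eta=\iota(\sigma)$. Since $A_s$ is parallel, differentiating
$g(\eta,v)=h(A_sX,v)$ yields
\[
g(D_u\eta,v)=h(A_su,v)-h(A_sX,Y)\,g(u,v).
\]
Hence $\eta$ is a conformal Killing field, and \eqref{CA} gives
$\mathrm{pr}(\eta)=\frac16h(C(A_s),X)=\sigma$. So $\iota$ is a right inverse of
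$\mathrm{pr}$, which completes the proof.
\end{proof}

\end{document}
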